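\documentclass[12pt,a4paper]{amsart}
\usepackage[top=1.15in, bottom=1.15in, left=1.17in, right=1.17in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bd}{{\bf d}}
\newcommand{\be}{{\bf e}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
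\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}

\title{Dimension expanders over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the optimal expansion coefficient for algebraically closed fields remains optimal over $\mathbb{R}$, but is exceeded over $\mathbb{C}(t)$ for every number $k\geq 2$ of operators. To expand small subspaces to almost the whole space, asymptotically half as many operators are needed over $\mathbb{C}(t)$ as over $\mathbb{C}$, and no field does better.
\end{abstract}
\maketitle
\parindent0pt
\parskip1ex

\section{Introduction}

Let $F$ be a field and $\varepsilon>0$. Linear operators $T_1,\ldots,T_k$ on $F^n$ form an $\varepsilon$-expander if
$$\dim(U+T_1U+\ldots+T_kU)\geq(1+\varepsilon)\dim U$$
for every subspace $U$ of dimension at most $n/2$. Families with $k$ and $\varepsilon$ independent of $n$ were constructed in \cite{LZ} in characteristic zero, and in \cite{B,BY} over all fields. For algebraically closed $F$ and $k\geq 2$, Reineke \cite{R} proved that $\varepsilon$-expanders exist for all $n$ precisely when $\varepsilon$ is at most
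$$\varepsilon_k=(k+1-\sqrt{k^2-2k+5})/2.$$
Jezernik and Reineke \cite{JR} showed that random matrices over a finite field come arbitrarily close to this value. The upper bound, however, comes from finding points on projective varieties, and does not apply to other fields.

We show that the true bound depends on the field. Throughout, $E$ denotes a field of characteristic zero and of infinite transcendence degree over $\mathbb{Q}$, such as $\mathbb{C}$, $\mathbb{R}$ or $\mathbb{Q}_p$.

\begin{theorem}\label{main1} Let $k\geq 2$.
\begin{enumerate}
\item Over $E(t)$, there is an $\varepsilon>\varepsilon_k$ such that $\varepsilon$-expanders $T_1,\ldots,T_k$ exist in all dimensions.
\item Over a real closed field, $\varepsilon$-expanders $T_1,\ldots,T_k$ exist in all dimensions if and only if $\varepsilon\leq\varepsilon_k$.
\end{enumerate}
\end{theorem}

For many operators, we can measure the gain, and it is as large as it could be. For $0<\delta\leq 1/2$, let $m_F(\delta)$ be the least $m$ such that, for every $n$, there are operators $f_1,\ldots,f_m$ on $F^n$ with
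$$\dim(f_1U+\ldots+f_mU)>(1-\delta)n\quad\mbox{whenever }\dim U\geq\delta n.$$
Letting $n\to\infty$ in $m\lceil\delta n\rceil>(1-\delta)n$ shows that $m_F(\delta)\geq 1/\delta-1$ for every field.

\begin{theorem}\label{main2} If $F$ is algebraically closed or real closed, then $m_F(\delta)=\lfloor 2/\delta\rfloor-1$. If $F=E(t)$, then
$$m_F(\delta)=1/\delta+O(\delta^{-5/6}),$$
with an absolute implied constant.
\end{theorem}

The algebraically closed case follows at once from \cite{R}. Such a factor of two, between a count of parameters and what linear algebra can construct, is familiar from common isotropic subspaces of alternating forms \cite{O,BGH}. Theorem \ref{main2} closes the gap for tuples of matrices over $E(t)$, in favour of linear algebra. Non-closed fields are known to admit better spaces of matrices when the number of matrices grows with $n$ \cite{D}. For a fixed number of matrices, we know of no earlier gain in expansion proportional to $n$.

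Our expanders come from matrices of polynomials in $t$ with algebraically independent coefficients. A subspace of $E(t)^n$ is a rational curve in a Grassmannian, and we differentiate this curve with respect to the coefficients. This is the variational method of Clemens, Ein and Voisin \cite{C,Ein,V} for curves on generic hypersurfaces. The main work lies in controlling curves whose splitting types are arbitrarily unbalanced. The method does not reach finite fields or number fields, and we do not determine the best $\varepsilon$ in Theorem \ref{main1}(1).

Section \ref{recoll} fixes the tools. Sections \ref{boundary} and \ref{many} contain the two non-existence theorems for subrepresentations over $E(t)$, and Section \ref{real} contains an existence theorem over $\mathbb{R}$. The results above are deduced in Section \ref{appl}, and Section \ref{further} lists open questions.

\section{Recollections on quiver representations and vector bundles}\label{recoll}

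A representation $M$ of the Kronecker quiver $K(m)$ consists of linear maps $f_1,\ldots,f_m:M_1\to M_2$. Its dimension vector is $(\dim M_1,\dim M_2)$. For $\bx,\by\in\mathbb{R}^2$ we put
$$\langle\bx,\by\rangle=x_1y_1+x_2y_2-mx_1y_2,\qquad|\bx|=|x_1|+|x_2|,$$
so that $|\langle\bx,\by\rangle|\leq m|\bx||\by|$. The following rests on Schofield's theory \cite{S}.

\begin{theorem}[{\cite[Proposition 3.4]{R}}]\label{reineke} Let the field be algebraically closed, $m\geq 2$, $\langle\bd,\bd\rangle\leq 0$ and $0\leq\be\leq\bd$. If $\langle\be,\bd-\be\rangle\geq 0$, every representation of dimension vector $\bd$ has a subrepresentation of dimension vector $\be$. Otherwise, those which do form a proper Zariski-closed subset.
\end{theorem}

Until the end of Section \ref{many}, let $F=E(t)$. We call a representation on $M_i=F^{d_i}$ \emph{generic of degree $D$} if the entries of the $f_l$ are polynomials of degree $D$ whose coefficients, taken together, are algebraically independent over $\mathbb{Q}$. Such representations exist by the assumption on $E$.

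\begin{lemma}\label{count} If a generic representation has a flag of subrepresentations whose successive quotients, from the bottom, have dimension vectors $\bg_1,\ldots,\bg_r$, then $\sum_{i<j}\langle\bg_i,\bg_j\rangle\geq 0$.
\end{lemma}

\begin{proof} Representations together with such a flag form a vector bundle over a product of two flag varieties. It is defined over $\mathbb{Q}$ and has dimension $md_1d_2+\sum_{i<j}\langle\bg_i,\bg_j\rangle$. It dominates the space of representations, since the entries of the $f_l$ are algebraically independent.
\end{proof}

Every vector bundle on $\mathbb{P}^1_E$ is a sum of line bundles $\cO(\nu_i)$; we call the $\nu_i$ its \emph{slopes}. The summands of slope $>s$ span a canonical subbundle, which has no non-zero map to a bundle with slopes $\leq s$. A subspace $U\subset F^n$ is the generic fibre of a unique subbundle $\cU\subset\cO^n$, denoted by the corresponding script letter. The slopes of $\cU$ are $\leq 0$, and those of $\cO^n/\cU$ are $\geq 0$. The \emph{height} of $U$ is
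$$h(U)=-\deg\cU=h^1(\cU(-1))=h^0(\cU^*(-1)).$$

Let $\partial$ be a derivation of $E$, extended to $F$ by $\partial t=0$ and applied to matrices entrywise. It preserves all local rings of $\mathbb{P}^1_E$. Given a flag in $F^n$, let $\mathfrak{p}\subset\sEnd(\cO^n)$ be the subbundle preserving it. Locally, choose an invertible matrix $P$ whose columns are adapted to the flag. The class of $(\partial P)P^{-1}$ modulo $\mathfrak{p}$ does not depend on $P$, and thus defines a global section $\omega$ of $\sEnd(\cO^n)/\mathfrak{p}$. For a single subspace $U$, this is the homomorphism $\cU\to\cO^n/\cU$ induced by $u\mapsto\partial u$.

\begin{lemma}\label{derive} Let $M$ be generic of degree $D$.
\begin{enumerate}
\item Every $m$-tuple of $d_2\times d_1$-matrices of polynomials of degree $\leq D$ equals $(\partial f_l)_l$ for some $\partial$.
\item If $\omega_1,\omega_2$ are the sections attached to $\partial$ and a flag of subrepresentations, then $\partial f_l\equiv\omega_2f_l-f_l\omega_1$ modulo maps preserving the flag.
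\end{enumerate}
\end{lemma}

\begin{proof} In characteristic zero, a derivation can be prescribed freely on algebraically independent elements. For (2), differentiate the block triangular matrix $P_2^{-1}f_lP_1$.
\end{proof}

\section{Rational subrepresentations near the geometric threshold}\label{boundary}

Let $M$ be generic of degree one and dimension vector $\bd$, and put $n=|\bd|$. To a subrepresentation $N$ of dimension vector $\be$ we attach
$$q=\langle\be,\bd-\be\rangle,\qquad\alpha(\bx)=\langle\be,\bx\rangle,\qquad\beta(\bx)=\langle\bx,\bd-\be\rangle.$$
We have $q\geq 0$ by Lemma \ref{count}. We will show that $q$ is even of order $n^2$ when both coefficients of
\begin{equation}\label{canon}
-(\alpha+\beta)(\bx)=(m(d_2-e_2)-d_1)\,x_1+(me_1-d_2)\,x_2
\end{equation}
are positive and of order $n$. Their positivity makes the canonical bundle of the quiver Grassmannian ample.

We view $M$ as a representation $\cM$ in vector bundles, with $\cM_1=\cO^{d_1}$ and $\cM_2=\cO(1)^{d_2}$. In this section, all script letters include this twist at the second vertex. For $j\geq 1$, let $\cN_j^-\subset\cN$ be the part of slopes $\geq-j$, and let $\cN_j^+/\cN\subset\cM/\cN$ be the part of slopes $>j$. These define subrepresentations $N_j^-\subset N\subset N_j^+$, which equal $N$ for large $j$. With $\bh=(h(N_1),h(N_2))$, put
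$$\bx_j={\bf dim}\,N/N_j^-,\quad\by_j={\bf dim}\,N_j^+/N,\quad\bu_j=\bh-\sum_{i\geq j}\bx_i,\quad\bv_j=\bh-\sum_{i\geq j}\by_i,$$
$$w_j=|\bx_j|+|\by_j|,\qquad I_j=n+|\bu_j|+|\bv_j|.$$
If $-\mu$ and $\nu$ run over the untwisted slopes of the subbundle and of the quotient at the respective vertex, then
$$\bu_j=\Big(\sum\min(\mu,j),\sum\min(\mu,j+1)\Big),\quad\bv_j=\Big(\sum\min(\nu,j),\sum\min(\nu,j-1)\Big).$$
Thus $\bu_j,\bv_j\geq 0$ and $I_{j+1}=I_j+w_j$. Since $n\geq w_1\geq w_2\geq\ldots$, it follows that $I_j$ bounds each of
\begin{equation}\label{bounded}
jw_j,\quad|\deg\cN_j^-|,\quad|\deg\cM/\cN_j^+|,\quad h(N^-_{j,1}),\quad h(N^+_{j,2}).
\end{equation}
Here ranks and degrees of representations in bundles are vectors in $\mathbb{Z}^2$.

The point of the next estimate is that the slopes beyond $s$ enter only quadratically.

\begin{proposition}\label{key} For all integers $s\geq 1$, we have
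$$me_1(d_2-e_2)\leq sq+\alpha(\bu_s)+\beta(\bv_s)+4m\Big(w_sI_s+\sum_{j\geq s}w_j^2\Big).$$
\end{proposition}

\begin{proof} Consider the flag
$$0\subset N_s^-\subset N_{s+1}^-\subset\ldots\subset N\subset\ldots\subset N_{s+1}^+\subset N_s^+\subset M.$$
Put $\cG=\sEnd(\cM_1)/\mathfrak{p}_1\oplus\sEnd(\cM_2)/\mathfrak{p}_2$ and $\cH=\sHom(\cM_1,\cM_2)^m$, and let $\cB^m\subset\cH$ be the subbundle of tuples preserving the flag. By Lemma \ref{derive}, the image of $H^0(\cH)$ in $H^0(\cH/\cB^m)$ is contained in the image of $H^0(\cG)$ under $(\omega_1,\omega_2)\mapsto(\omega_2f_l-f_l\omega_1)_l$. Multiplying by polynomials, we find that the same holds after twisting by $s-1$. The bundles $\cG$, $\cH$ and $\cH/\cB^m$ have non-negative slopes. Therefore
\begin{equation}\label{chi}
0\leq\chi(\cG(s-1))-\chi((\cH/\cB^m)(s-1))+m\,h^1(\cB(s-1)).
\end{equation}
We estimate the terms using
$$\Sigma=\sum_{j\geq s}(w_j-w_{j+1})I_j=w_sI_s+\sum_{j\geq s}w_jw_{j+1}\leq w_sI_s+\sum_{j\geq s}w_j^2.$$

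\emph{The Euler characteristics.} By Riemann--Roch, their difference in \eqref{chi} is the sum of the biadditive expression
$$[\cX,\cY]=s\langle\rk\cX,\rk\cY\rangle+\langle\rk\cX,\deg\cY\rangle-\langle\deg\cX,\rk\cY\rangle$$
over all pairs of successive quotients of the flag with $\cX$ below $\cY$. Since $\deg\cN=-\bh+(0,e_2)$ and $\deg\cM/\cN=\bh+(0,d_2-e_2)$, the pairs separated by $N$ contribute
$$[\cN,\cM/\cN]=sq+\alpha(\bh)+\beta(\bh)-me_1(d_2-e_2).$$
All slopes of $\cX_j=\cN^-_{j+1}/\cN^-_j$ equal $-j-1$, and its rank is $\bg=\bx_j-\bx_{j+1}$. Thus
$$[\cN_j^-,\cX_j]=-(j+1-s)\alpha(\bg)+(j+1-s)\langle\bx_j,\bg\rangle-\langle\deg\cN_j^-,\bg\rangle.$$
By \eqref{bounded}, the last two terms add up to at most $2m|\bg|I_j$. The first terms sum over $j\geq s$ to $-\alpha(\sum_{j\geq s}\bx_j)$. Likewise, all slopes of $\cY_j=\cN_j^+/\cN_{j+1}^+$ equal $j+1$, its rank is $\bg'=\by_j-\by_{j+1}$, and
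$$[\cY_j,\cM/\cN_j^+]\leq-(j+1-s)\beta(\bg')+2m|\bg'|I_j.$$
This accounts for all pairs. The difference of Euler characteristics is therefore at most
$$sq+\alpha(\bu_s)+\beta(\bv_s)-me_1(d_2-e_2)+2m\Sigma.$$

\emph{The first cohomology.} It remains to show $h^1(\cB(s-1))\leq 2\Sigma$. For $j\geq s$, put $\mathcal{Z}_j=\cN_j^+/\cN_j^-$, and let $\cB_j$ be the bundle of maps $\mathcal{Z}_{j,1}\to\mathcal{Z}_{j,2}$ preserving the induced flag. There are surjections $\cB\to\cB_s\to\cB_{s+1}\to\ldots$, ending in zero.

The kernel of the first one is a quotient of
$$\sHom(\cM_1/\cN^+_{s,1},\cM_2)\oplus\sHom(\cM_1,\cN^-_{s,2}).$$
This bundle has slopes $\geq-s$, so it contributes nothing. The kernel of $\cB_j\to\cB_{j+1}$ is a quotient of
$$\sHom(\cY_{j,1},\mathcal{Z}_{j,2})\oplus\sHom(\mathcal{Z}_{j,1},\cX_{j,2}),$$
which is a sum of at most $w_j-w_{j+1}$ bundles $\mathcal{Z}(-j-1)$, with $\mathcal{Z}=\mathcal{Z}_{j,2}$ or $\mathcal{Z}=\mathcal{Z}_{j,1}^*$. Such a $\mathcal{Z}$ is a quotient of $\cN^+_{j,2}$ or of $(\cM_1/\cN^-_{j,1})^*$, so $h^1(\mathcal{Z}(-1))\leq I_j$ by \eqref{bounded}. Consequently
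$$h^1(\mathcal{Z}(s-j-2))\leq h^1(\mathcal{Z}(-1))+jw_j\leq 2I_j.$$
Summing over $j$ finishes the proof.
\end{proof}

To remove the quadratic terms, we replace $N$ by a nearby subrepresentation minimizing a concave function.

\begin{theorem}\label{gap} For all $m$ and $0<c\leq 1$, there is an $\eta>0$ with the following property. Let $M$ be generic of degree one and dimension vector $\bd\neq 0$. If a subrepresentation has dimension vector $\be$ with
$$me_1-d_2\geq c|\bd|\quad\mbox{and}\quad m(d_2-e_2)-d_1\geq c|\bd|,$$
then $\langle\be,\bd-\be\rangle>\eta|\bd|^2$.
\end{theorem}

\begin{proof} Suppose that $N_0$ is a counterexample, with associated $q_0,\alpha_0,\beta_0$. Implied constants will depend only on $m$ and $c$, and $\eta$ is taken sufficiently small. We use the metric $\dim(N+N')-\dim(N\cap N')$ on subrepresentations, where $\dim$ is the total dimension.

Given $N$, put $\bx={\bf dim}\,N_0/(N\cap N_0)$ and $\by={\bf dim}\,(N+N_0)/N_0$. The distance of $N$ from $N_0$ is $r=|\bx|+|\by|$, and $\bz=\by-\bx$ equals ${\bf dim}\,N-{\bf dim}\,N_0$. Lemma \ref{count}, applied to the flags $N\cap N_0\subset N_0$ and $N_0\subset N+N_0$, gives
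$$\alpha_0(\bx)\geq-q_0-m|\bx|^2,\qquad\beta_0(\by)\geq-q_0-m|\by|^2.$$
With \eqref{canon}, we obtain
$$(\beta_0-\alpha_0)(\bz)=2\alpha_0(\bx)+2\beta_0(\by)-(\alpha_0+\beta_0)(\bx+\by)\geq cnr-4\eta n^2-2mr^2.$$
Define $\psi(N)=(\beta_0-\alpha_0)(\bz)-32m\,\bz\cdot\bz$, using the standard scalar product, and put $\rho=c/(68m)$. For $r\leq\rho n$, we then have $\psi(N)\geq cnr/2-4\eta n^2$.

Choose $N$ minimizing $\psi$ subject to $r\leq\rho n$; this is possible since $\psi$ takes finitely many values. From $\psi(N)\leq\psi(N_0)=0$ we get $r=O(\eta n)$. Hence the invariants of $N$ satisfy $q=O(\eta n^2)$, and both coefficients in \eqref{canon} are at least $cn/2$. The linear form
$$\ell(\bg)=(\beta_0-\alpha_0)(\bg)-64m\,\bz\cdot\bg$$
differs from $(\beta-\alpha)(\bg)$ by $O(\eta n|\bg|)$. If $N'$ is within distance $\rho n/2$ of $N$ and $\bg={\bf dim}\,N'-{\bf dim}\,N$, then $\psi(N')\geq\psi(N)$, that is,
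\begin{equation}\label{margin}
\ell(\bg)\geq 32m\,\bg\cdot\bg\geq 16m|\bg|^2.
\end{equation}

Put $\gamma=c^2/(4m)$ and $\tau=\min(\rho/2,\gamma/(8m))$. The $I_j$ of $N$ are bounded, so there is a least $s\geq 1$ with $I_s\leq\tau sn$. Since $I_1\geq n$, we have $s\geq 2$, and thus $I_s\geq I_{s-1}>\tau sn/2$. Moreover $w_j\leq w_s\leq\tau n$ for $j\geq s$. So \eqref{margin} applies to $N'=N_j^\pm$, and yields
$$\ell(\bv_s-\bu_s)=\sum_{j\geq s}\ell(\bx_j-\by_j)\leq-8m\sum_{j\geq s}w_j^2.$$
Therefore
\begin{align*}
\alpha(\bu_s)+\beta(\bv_s)&=\tfrac12(\alpha+\beta)(\bu_s+\bv_s)+\tfrac12(\beta-\alpha)(\bv_s-\bu_s)\\
&\leq-\tfrac{c}{4}n(I_s-n)-4m\sum_{j\geq s}w_j^2+O(\eta nI_s).
\end{align*}
We insert this into Proposition \ref{key}. Using $me_1(d_2-e_2)\geq\gamma n^2$, $\gamma\leq c/4$ and $s<2I_s/(\tau n)$, we find
$$\gamma nI_s\leq sq+4mw_sI_s+O(\eta nI_s)\leq(\gamma/2+O(\eta))\,nI_s.$$
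This is absurd for small $\eta$.
\end{proof}

\section{Rational subrepresentations for many arrows}\label{many}

We now regard a representation of dimension vector $(n,n)$ as $m$ bilinear forms $f_l$ on $V\times W$, where $V=W=F^n$. Its subrepresentations are the pairs $(U,Y^\perp)$, where $(U,Y)$ is a \emph{null pair}: $f_l(U,Y)=0$ for all $l$. We will show that null pairs are hardly larger than the trivial ones of dimension about $n/m$.

Let $U$ be a subspace of some $F^d$, and let $\nu_i$ be the slopes of $\cO^d/\cU$. For real $s>0$, define $U_s\supset U$ such that $\cU_s/\cU$ is the part of slopes $>s$. Then $h(U_s)=\sum_{\nu_i\leq s}\nu_i$. We put
\begin{equation}\label{integral}
H_U(s)=\sum_i\min(\nu_i,s)=s\int_s^\infty h(U_\sigma)\,\sigma^{-2}\,d\sigma,
\end{equation}
$$p_U(s)=s\dim U+H_U(s)=s\dim U_s+h(U_s).$$
For integral $s$, consider the linear forms on $F^d$ whose coefficients are polynomials of degree $<s$. Those vanishing on $U$ form an $E$-space of dimension $\sum_i\max(s-\nu_i,0)$. So $p_U(s)$ is the $E$-dimension of the space of their restrictions to $U$. In particular, it increases with $U$.

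Our first lemma is a form of the classical theory of Wronskians.

\begin{lemma}\label{jets} To every finite-dimensional $E$-subspace $A$ of an $F$-space one can attach $F$-subspaces $FA=J_0(A)\supset J_1(A)\supset\ldots$ such that:
\begin{enumerate}
\item $\dim_EA=\sum_i\dim_FJ_i(A)$;
\item $\varphi(J_i(A))\subset J_i(A')$ if $\varphi$ is $F$-linear and $\varphi(A)\subset A'$;
\item $J_i(A)\otimes J_j(A')\subset J_{i+j}(AA')$, where $AA'$ is the $E$-span of the $a\otimes a'$ in the tensor product over $F$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $\nabla=d/dt\otimes 1$ act on $F\otimes_EA$, and let ${\rm ev}:F\otimes_EA\to FA$ be the natural map. Put $K_i=\{x:{\rm ev}\nabla^jx=0\mbox{ for }j<i\}$. By the Leibniz rule, $K_i$ is an $F$-subspace on which ${\rm ev}\nabla^i$ is $F$-linear, with kernel $K_{i+1}$. Let $J_i(A)$ be the image. Since $\nabla K_{i+1}\subset K_i$, these images decrease.

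The intersection of all $K_i$ is $\nabla$-stable, so its reduced echelon basis has entries in $E$. As ${\rm ev}$ is injective on $A$, this intersection is zero, which proves (1). Part (2) is clear, and (3) follows from the Leibniz rule since $\binom{i+j}{i}\neq 0$.
\end{proof}

For $U\subset V$ and $Y\subset W$, we call a subspace $C\subset(U^*\otimes Y^*)^m$ \emph{$\kappa$-sparse} if
$$\dim\big(C\cap(Z\otimes Y^*+U^*\otimes Z')^m\big)\leq\kappa(\dim Z+\dim Z')$$
for all subspaces $Z\subset U^*$ and $Z'\subset Y^*$. The next lemma is an inequality of Cauchy--Davenport type. The contributions of $U$ and $Y$ add up in it, and this is the source of the factor two in Theorem \ref{main2}.

\begin{lemma}\label{cd} Let $\dim U,\dim Y\geq a_0$, let $C$ be $\kappa$-sparse, and let $L\subset(U\otimes Y)^m\subset(V\otimes W)^m$ be its annihilator. Then, for all $s>0$,
$$H_L(s)\geq\lambda\,(H_U(s)+H_Y(s)),\quad\mbox{where }\lambda=\max\big(ma_0-2\kappa,\ (ma_0-\kappa)/2\big).$$
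\end{lemma}

\begin{proof} By \eqref{integral}, it suffices to prove $h(L_\sigma)\geq\lambda(h(U_\sigma)+h(Y_\sigma))$ for all $\sigma>0$. The bundle
$$\big((\mathcal{V}/\cU_\sigma)\otimes\mathcal{W}\ \oplus\ \mathcal{V}\otimes(\mathcal{W}/\cY_\sigma)\big)^m$$
has slopes $\leq\sigma$, so the natural map to it from $\cL_\sigma/\cL$ vanishes. Thus $L_\sigma\subset(U_\sigma\otimes Y_\sigma)^m$.

Let $A$ and $\hat A$ be the images in $U^*$ of $H^0(\cU_\sigma^*(-1))$ and $H^0(\cU_\sigma^*)$. Since $\cU_\sigma/\cU$ has positive slopes, $\dim_EA=h(U_\sigma)$. Choose a basis $(\xi_i)$ of $U^*$ adapted to the $J_j(A)$, and let $v_i$ be the number of $j\geq 0$ with $\xi_i\in J_j(A)$. Then $\sum v_i=h(U_\sigma)$. The space $\hat A$ spans $U^*$ and contains $(E+Et)A$, and $J_1(E+Et)=F$. Hence $\xi_i\in J_{v_i}(\hat A)$ for all $i$. Define $A',\hat A',\xi'_{i'},v'_{i'}$ in the same way for $Y$.

Let $X\subset L^*$ be the image of $(A\hat A'+\hat AA')^m$. It consists of restrictions of sections of $\cL_\sigma^*(-1)$, so $\dim_EX\leq h(L_\sigma)$. For $j\geq 1$, let $\Phi_j\subset(U^*\otimes Y^*)^m$ be spanned by the $\xi_i\otimes\xi'_{i'}$ with $v_i+v'_{i'}\geq j$, in all $m$ components. By Lemma \ref{jets}, its image in $L^*$ lies in $J_{j-1}(X)$. Therefore
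\begin{equation}\label{weights}
h(L_\sigma)\geq\sum_{j\geq 1}\dim\Phi_j/(\Phi_j\cap C).
\end{equation}
We have $\sum_j\dim\Phi_j\geq ma_0(\sum v_i+\sum v'_{i'})$. If $v_i+v'_{i'}\geq j$, then $2v_i\geq j$ or $2v'_{i'}\geq j$. So sparseness gives $\sum_j\dim(\Phi_j\cap C)\leq 2\kappa(\sum v_i+\sum v'_{i'})$, which proves the bound with $ma_0-2\kappa$.

Alternatively, replace $\Phi_j$ in \eqref{weights} by its subspace given by $v_i\geq j$. This yields $h(L_\sigma)\geq(ma_0-\kappa)h(U_\sigma)$. Averaging with the same inequality for $Y$ proves the other bound.
\end{proof}

An inequality in the opposite direction comes from differentiation. For $U'\subset U$ and $Y'\subset Y$, we call $\dim U/U'+\dim Y/Y'$ the codimension of $(U',Y')$ in $(U,Y)$.

\begin{lemma}\label{step} Let $(U,Y)$ be a null pair for forms which are generic of degree $D$, with $\dim U,\dim Y\leq a$. Let $(U',Y')$ have codimension $r$ in $(U,Y)$, let $s\geq 1$ be an integer, and put $P=p_{U'}(s)+p_{Y'}(s)$.
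\begin{enumerate}
\item There is a subspace $L\subset(U\otimes Y)^m$ of codimension at most $nr+aP/s$ such that $p_L(s+D)\leq nP$.
\item For each $\kappa>0$, there is a pair $(U'',Y'')$ of codimension at most $(nr+aP/s)/\kappa$ in $(U,Y)$ with the following property. If $\dim U'',\dim Y''\geq a_0$ and $\lambda$ is as in Lemma \ref{cd}, then
$$\lambda\,(H_{U''}(s)+H_{Y''}(s))\leq nP.$$
\end{enumerate}
\end{lemma}

\begin{proof} Put $U^+=(U')_s$ and $Y^+=(Y')_s$, so that $\dim U^++\dim Y^+\leq P/s$. Linear maps $\gamma:U\to V$ and $\gamma':Y\to W$ give an element
$$f[\gamma,\gamma']=\big(f_l(\gamma\,\cdot,\cdot)+f_l(\cdot,\gamma'\,\cdot)\big)_l\in(U^*\otimes Y^*)^m.$$
Let $C$ consist of those with $\gamma U'\subset U^+$ and $\gamma'Y'\subset Y^+$, and let $L$ be its annihilator. Then $\dim C\leq nr+aP/s$.

Choose bases $(u_i)$ of $U$ and $(y_j)$ of $Y$ extending bases of $U'$ and $Y'$. Given $\partial$, define $\gamma u_i=\partial u_i$ and $\gamma'y_j=\partial y_j$. Differentiating $f_l(u_i,y_j)=0$ shows that $(\partial f_l)_l$ restricts to $-f[\gamma,\gamma']$ on $U\times Y$. Modulo $C$, this depends only on the global section $(\omega,\omega')$ of
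$$\cG=\sHom(\cU^+,\mathcal{V}/\cU^+)\oplus\sHom(\cY^+,\mathcal{W}/\cY^+)$$
attached to $\partial$, through an $F$-linear map from the generic fibre of $\cG$ to $L^*$. By Lemma \ref{derive}(1), the restriction to $L$ of any linear form with polynomial coefficients of degree $<s+D$ thus lies in the image of $H^0(\cG(s-1))$. Since $\cG$ has non-negative slopes and degree $n(h(U^+)+h(Y^+))$, we get
$$p_L(s+D)\leq\deg\cG+s\rk\cG\leq nP.$$

For (2), choose $Z\subset U^*$ and $Z'\subset Y^*$ maximizing
$$\dim\big(C\cap(Z\otimes Y^*+U^*\otimes Z')^m\big)-\kappa(\dim Z+\dim Z'),$$
and put $U''=Z^\perp$ and $Y''=Z'^\perp$. The maximum is non-negative, so the codimension of this pair is at most $\dim C/\kappa$. By maximality, the image of $C$ in $(U''^*\otimes Y''^*)^m$ is $\kappa$-sparse. Its annihilator $L''$ lies in $L$, so $H_{L''}(s)\leq p_L(s+D)\leq nP$. Now apply Lemma \ref{cd}.
\end{proof}

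We arrive at the main result of this section by using the lemma with two different values of $\kappa$. One lowers $P$ at the cost of discarding a few vectors, and the other recovers discarded vectors.

\begin{theorem}\label{half} Let $f_1,\ldots,f_m$ be generic of degree $m$. If $(U,Y)$ is a null pair with $\dim U=\dim Y=a$, then
$$a<(1+12\,m^{-1/6})\,n/m.$$
\end{theorem}

\begin{proof} Put $u=n/m$ and $\eta=3m^{-1/6}$, and suppose $a\geq(1+4\eta)u$. Lemma \ref{count} gives $ma^2\leq 2a(n-a)$, so $a<2u$ and $\eta<1/4$.

To a pair $(U',Y')$ of codimension $r$ in $(U,Y)$ and an integer $s\geq 1$ we attach
$$\rho=r/u,\qquad\pi=(p_{U'}(s)+p_{Y'}(s))/(su).$$
If $\rho\leq\eta$, both dimensions are at least $a_0=(1+3\eta)u$. Note that $\pi\leq 4+(H_{U'}(s)+H_{Y'}(s))/(su)$ and that $1/(1+2\eta)\leq 1-\eta$. Lemma \ref{step}(2) offers two ways to pass to a new pair, with invariants $\rho'$ and $\pi'$ for the same $s$. Each is valid whenever the stated bound for $\rho'$ is at most $\eta$.

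(A) Apply the lemma to $(U',Y')$ inside $(U,Y)$, with $\kappa=(1+2\eta)n$. Then $\lambda\geq\eta n/2$, and
$$\rho'\leq(1-\eta)\rho+2\pi/m,\qquad\pi'\leq 4+2\pi/\eta.$$
(B) Apply it to $(U',Y')$ inside itself, with $\kappa=\eta n/2$. Then $\lambda\geq(1+2\eta)n$, and
$$\rho'\leq\rho+4\pi/(\eta m),\qquad\pi'\leq 4+(1-\eta)\pi.$$
In particular, (B) gives $\pi'\leq(1-\eta/2)\pi$ if $\pi\geq 8/\eta$.

We claim that, for every power $s\geq 1$ of two, there is a pair with $\rho\leq\eta$ and $\pi\leq 8/\eta$. For large $s$, the pair $(U,Y)$ will do. Suppose we have such a pair for $2s$. For $s$, it satisfies $\pi\leq 16/\eta$. Apply (A) once, which gives $\pi\leq 33/\eta^2$, and then apply (B) until $\pi\leq 8/\eta$. Summing a geometric series and using $m\eta^6=729$, we see that throughout
$$\rho\leq(1-\eta)\eta+\frac{32}{\eta m}+\frac{4}{\eta m}\cdot\frac{33}{\eta^2}\cdot\frac{2}{\eta}\leq\eta-\eta^2+\frac{296}{\eta^4m}\leq\eta.$$
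So all steps are valid, and the claim follows.

For $s=1$, we obtain a null pair with dimensions at least $u$ and with $P\leq 8u/\eta$. Apply Lemma \ref{step}(1) to this pair inside itself. Since $\eta m>32$, we have
$$\dim L\geq mu^2-16u^2/\eta\geq nu/2.$$
Hence $(m+1)nu/2\leq p_L(m+1)\leq 8nu/\eta$. This contradicts $\eta m>32$.
\end{proof}

\section{Real subrepresentations}\label{real}

Over the real numbers, a topological argument replaces algebraic closedness. It is the doubling principle which Feh\'er and Matszangosz \cite{FM} developed for real Schubert problems.

\begin{proposition}\label{double} If every complex representation of $K(m)$ of dimension vector $\bd$ has a subrepresentation of dimension vector $\be$, then every representation of dimension vector $2\bd$ over a real closed field has one of dimension vector $2\be$.
\end{proposition}

\begin{proof} By Tarski's principle, we may work over $\mathbb{R}$. Let $X=\prod_i{\rm Gr}_{e_i}(\mathbb{C}^{d_i})$, with tautological subbundles $\cU_i$ and quotients $\mathcal{Q}_i$. Representations are sections of $\mathcal{C}=\sHom(\cU_1,\mathcal{Q}_2)^m$, they generate this bundle, and their zeros are their subrepresentations. A general zero locus is therefore non-empty and smooth of dimension $q=\dim X-\rk\mathcal{C}$. For the ample class $H=-c_1(\cU_1)-c_1(\cU_2)$, we get $\int_Xc_{\rm top}(\mathcal{C})H^q>0$.

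Define $X'=\prod_i{\rm Gr}_{2e_i}(\mathbb{R}^{2d_i})$, $\cU_i'$ and $\mathcal{C}'$ in the same way over $\mathbb{R}$. Both $X'$ and $\mathcal{C}'$ are orientable, since all tautological bundles have even rank. The circle of complex scalars acts on $X'$ with fixed locus $X$. Splitting real linear maps into complex linear and antilinear ones shows two things: the normal bundle of $X$ has complex rank $\dim X$ and weight two, and $\mathcal{C}'|_X$ is the sum of $\mathcal{C}$ and a bundle of the same rank and weight two.

Let $z$ be the equivariant parameter. The equivariant class $\Pi=(e_1+e_2)z^2-p_1(\cU'_1)-p_1(\cU'_2)$ restricts on $X$ to $2zH$ plus a class in $H^4(X)$. We apply the localization formula \cite{AB}. For degree reasons only the leading terms in $z$ contribute, and so
$$\int_{X'}e(\mathcal{C}')\,\Pi^q=\pm\int_Xc_{\rm top}(\mathcal{C})\,\frac{(2z)^{\rk\mathcal{C}}\,(2zH)^q}{(2z)^{\dim X}}=\pm\int_Xc_{\rm top}(\mathcal{C})H^q\neq 0.$$
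Setting $z=0$ on the left shows that the ordinary Euler class of $\mathcal{C}'$ is non-zero. Thus every section of $\mathcal{C}'$ has a zero.
\end{proof}

\section{Application to dimension expanders}\label{appl}

For dimension vector $(n,n)$, put
$$q(a,b)=\langle(a,n-b),(n-a,b)\rangle=a(n-a)+b(n-b)-mab.$$
If $m=k+1$, $a=xn>0$ and $n-b=(1+\theta)a$, then, as in \cite{JR},
\begin{equation}\label{jr}
q(a,b)=-an\,\big(x\,(\theta^2-(k+1)\theta+k-1)+(1-2x)(k-1-\theta)\big).
\end{equation}
The smaller root of $\theta^2-(k+1)\theta+k-1$ is $\varepsilon_k\in(0,1)$, and the larger one exceeds $1$. So the bracket in \eqref{jr} is positive for $(x,\theta)\in[0,1/2]\times[0,\varepsilon_k]$, except for a zero at $(1/2,\varepsilon_k)$.

\begin{proof}[Proof of Theorem \ref{main1}] (1) Let $m=k+1$. For each $n$, let $M$ be generic of degree one and dimension vector $\bd=(kn,n)$, given by $g=(g_1,\ldots,g_m):F^{kn}\to(F^n)^m$. Any $k$ components of $g$ form an invertible matrix. So the cokernel of $g$ is given by invertible maps $f_1,\ldots,f_m:F^n\to F^n$. We define $T_i=(f_m^*)^{-1}f_i^*$.

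Let $U$ have dimension $0<a\leq n/2$. Write $\dim(U+\sum T_iU)=n-b=(1+\theta)a$, and let $Y$ be the annihilator of $\sum_lf_l^*U$, of dimension $b$. All $f_l$ map $Y$ into $U^\perp$, so
$$\dim g^{-1}(Y^m)\geq e_1:=mb-(n-a).$$
We have $q(a,b)=b(n-b)-e_1a$. If $e_1\geq 0$, then $M$ has a subrepresentation of dimension vector $\be=(e_1,b)$, and a direct calculation gives $\langle\be,\bd-\be\rangle=q(a,b)$. Thus $q(a,b)\geq 0$, by Lemma \ref{count} if $e_1\geq 0$ and trivially otherwise.

Suppose that no $\varepsilon>\varepsilon_k$ works for all $n$. Then there is a sequence of pairs $(n,U)$ with $\limsup\theta\leq\varepsilon_k$. By \eqref{jr} and compactness, $(a/n,\theta)\to(1/2,\varepsilon_k)$ and $q(a,b)/n^2\to 0$. Hence
$$b/n\to y=(1-\varepsilon_k)/2\in(0,1/2),\qquad e_1/n\to my-1/2=2y(1-y).$$
It follows that
\begin{align*}
(m(d_2-e_2)-d_1)/n&\to 1-my=1/2-2y(1-y)>0,\\
(me_1-d_2)/n&\to 2my(1-y)-1=y\,(4(1-y)^2-1)>0.
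\end{align*}
Since $\langle\be,\bd-\be\rangle/n^2\to 0$, this contradicts Theorem \ref{gap}.

(2) By Theorem \ref{reineke} and \eqref{jr}, the representations of $K(k+1)$ of dimension vector $(n,n)$ contain a non-empty Zariski-open set on which $f_m$ is invertible and the $f_m^{-1}f_i$ form an $\varepsilon_k$-expander. This set has points over every infinite field.

If $\varepsilon>\varepsilon_k$, choose a rational $\theta$ with $\varepsilon_k<\theta<\min(\varepsilon,1)$, and choose $n=2a$ with $\theta a$ integral. Then $q(a,b)>0$ in \eqref{jr}. By Theorem \ref{reineke} and Proposition \ref{double}, every representation $({\rm id},T_1,\ldots,T_k)$ on $F^{2n}$ has a subrepresentation of dimension vector $(n,(1+\theta)n)$. So there is no $\varepsilon$-expander in dimension $2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}] A tuple fails to have the required property exactly when it has a null pair with both dimensions equal to $a=\lceil\delta n\rceil$. We have $q(a,a)=a(2n-(m+2)a)$.

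If $m=\lfloor 2/\delta\rfloor-1$, this is negative for all $n$. By Theorem \ref{reineke}, suitable tuples then exist over every infinite field. If $m=\lfloor 2/\delta\rfloor-2$, then $q(2,2)=0$ for $n=m+2$, and $2\geq\delta n$. So every tuple fails in dimension $m+2$ over an algebraically closed field, and in dimension $2(m+2)$ over a real closed field by Proposition \ref{double}. Fewer operators fail all the more.

Over $E(t)$, Theorem \ref{half} provides suitable tuples as soon as $(1+12m^{-1/6})/m\leq\delta$. This holds for some $m=1/\delta+O(\delta^{-5/6})$. The matching lower bound was noted in the introduction.
\end{proof}

\section{Further directions}\label{further}

The entries of a generic representation are algebraically independent. So Theorems \ref{gap} and \ref{half} also hold for matrices of indeterminates, over the field which these generate over $\mathbb{Q}$. In particular, general complex matrices have null pairs of dimension about $2n/m$, but no rational formula in their entries, however long, produces one of dimension $(1+12m^{-1/6})n/m$.

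In Section \ref{boundary}, the characteristic enters only through Lemma \ref{derive}(1). Hence Theorem \ref{main1}(1) also holds over $\mathbb{F}_p(x_1,x_2,\ldots)$, with the coefficients chosen among the variables. A proof that $\varepsilon_k$ is optimal over finite fields would thus have to go beyond rational constructions.

\begin{question} Is $\varepsilon_k$ optimal over finite fields? Can it be exceeded over $\mathbb{Q}$?
\end{question}

Over any field, one can build subrepresentations greedily, by repeatedly solving linear equations in the quotient by what has been found so far. Theorem \ref{main2} shows that this cannot be improved substantially over $\mathbb{C}(t)$ when $m$ is large and both members of the null pair are small.

\begin{question} Does the greedy procedure give the exact optimal expansion coefficient over $\mathbb{C}(t)$ for every $k$? Does Theorem \ref{half} extend to common isotropic subspaces of alternating forms, in the setting of \cite{BGH}?
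\end{question}

\end{document}
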